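\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}

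\begin{document}

\title{On the algebraicity of $p$-adic generalized power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $K$ an algebraically closed field of characteristic $p$, we determine the algebraic closure of $W(K)[p^{-1}]$ inside the field of generalized power series in $p$; only its completion had been described before. It is spanned, over the field generated by the rational powers of $p$, by the entries of certain infinite matrix products. For $K=\ol{\FF}_p$, we obtain a necessary and sufficient condition on the coefficients of a series for it to be algebraic over $\QQ_p$. The proofs yield a formula for the action of wild inertia in terms of coefficients. We deduce an algebraic independence theorem and locate the accumulation points, of every order, of the support of an algebraic series. The latter gives a quantitative form of the theorem of Wang and Yuan on order types.
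\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Newton and Puiseux, every element of the algebraic closure of $\mathbb{C}((t))$ is a Laurent series in some root of $t$. Throughout this paper, $K$ denotes an algebraically closed field of characteristic $p>0$. Puiseux series do not suffice over $K$, and one works in the larger field $K((t^{\QQ}))$ of \emph{generalized power series} (or \emph{Hahn series}), whose exponents may form any well-ordered set of rational numbers. Kedlaya \cite{k-series1, k-algebraicity} identified the series which are algebraic over $K((t))$. Roughly, their coefficients are computed by multiplying matrices along the base-$p$ digits of the exponent.

The same question arises for $p$-adic numbers. Put $W=W(K)$ and $F=W[p^{-1}]$. Lampert \cite{lampert} and Poonen \cite{poonen} constructed an algebraically closed field $\LL$ of series $\sum_i [x_i]p^i$ with $x_i\in K$; in particular, every element of $\ol{\QQ}_p$ has such an expansion. Kedlaya \cite{k-series2}, \cite[Theorem~13.4]{k-algebraicity} described the \emph{completion} of the algebraic closure $\ol F$ of $F$ in $\LL$. For $\ol F$ itself, only necessary conditions have been available. The most recent is the theorem of Wang and Yuan \cite{wy-order}, conjectured by Kedlaya, that the support of a series algebraic over $\QQ_p$ is finite or has order type $\omega$ or $\omega^\omega$. The problem of recognizing the algebraic series is recorded as open in \cite[Question~1.1]{wy-sparse}.

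Our main goal is to solve this problem. Let $\varphi$ act as Frobenius on $W$ and send $u$ to $u^p$. Consider a matrix $A=1+A_1u+A_2u^2+\cdots$ over $W$ which converges on a disc of radius greater than $1$, with each $A_a$ strictly upper triangular modulo $p$. Form the products
\[
X=\varphi^{-1}(A)\,\varphi^{-2}(A)\cdots,\qquad \Delta=\cdots\varphi(A)\,A\,\varphi^{-1}(A)\cdots.
\]
We show that $\ol F$ is spanned over $F_\infty=\bigcup_e F(p^{1/e})$ by the entries of the matrices $X(p^{-1/e})$, as $A$ runs over the matrices for which $\Delta$ has finite order (Theorem~\ref{T:main}). A sufficient supply of such $A$ is obtained by a closed formula from arbitrary unitriangular polynomial matrices over $K$ (Theorem~\ref{T:free}). For $K=\ol{\FF}_p$, these data can be read off from the series. This gives a criterion for algebraicity which adds to Kedlaya's condition a finiteness condition and two families of linear identities among the coefficients (Theorem~\ref{T:criterion}).

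The series $\Delta$ turns out to encode the action of $P=\Gal(\ol F/F_\infty)$, and this has several further consequences. In \S\ref{sec:corollaries}, we prove that the numbers $\sum_{k\geq 1}p^{-a/p^k}$, for $a$ prime to $p$, are algebraically independent, and we expand a primitive $p^2$-th root of unity in full. In \S\ref{sec:accumulation}, we show that the first accumulation point of order $j$ of the support of $x\in\ol F$ equals
\[
\min_{g_1,\dots,g_j\in P} v\big((g_1-1)\cdots(g_j-1)x\big).
\]
It follows that for $x\notin F_\infty$, the part of the support below $N$ has order type $\omega^{(p-1)\ell N+O(1)}$, where $\ell$ is the length of the Jennings series of the Galois group of $x$ over $F_\infty$. This sharpens the theorem of \cite{wy-order}, by a different method.

Several ingredients come from earlier work. The Galois representation attached to an equation $\varphi(X)=AX$ is that of Katz \cite[\S4.1]{katz-modular}. Unipotent equations of this kind underlie Abrashkin's nilpotent Artin-Schreier theory \cite{abrashkin}, and the basic example of finite order is Dwork's splitting function \cite{dwork}. The overconvergence of Frobenius on finite covers is familiar from work of Crew \cite{crew}. The device of evaluating overconvergent solutions after applying a power of $\varphi^{-1}$ comes from Cherbonnier and Colmez \cite{cc}. Finally, the limits in Proposition~\ref{P:Dm} are suggested by the eventual periodicity in \cite[Theorem~15]{k-series1}.

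\section{Generalized power series in mixed characteristic}

We first fix notation for $\LL$ and recall its relationship with $K((t^\QQ))$.

\begin{defn}
Let $\sigma$ be the Frobenius automorphism of $W$, and normalize the valuation so that $v(p)=1$. The field $\LL$ is the quotient of $W((t^\QQ))$ by the ideal of those $\sum_i y_it^i$ with $\sum_{j\in\ZZ}y_{\gamma+j}p^j=0$ for all $\gamma\in\QQ$. By \cite{poonen}, it is complete and algebraically closed. Each element has a unique expansion $x=\sum_i[x_i]p^i$ with $x_i\in K$ and well-ordered support $\supp(x)$, and $v(x)=\min\supp(x)$.

As the $x_i$ are not additive in $x$, we mostly use the \emph{coefficient function}
\[
x(\gamma)=\sum_{j\in\ZZ}[x_{\gamma+j}]p^j\in F\qquad(\gamma\in\RR),
\]
which vanishes at irrational $\gamma$. It determines $x$, depends $F$-linearly on $x$, and satisfies $(p^\beta x)(\gamma)=x(\gamma-\beta)$ and $v(x(\gamma))\geq v(x)-\gamma$. For $e$ a positive integer, let $R_e:\LL\to F(p^{1/e})$ be the $F(p^{1/e})$-linear map which discards the terms with exponent outside $e^{-1}\ZZ$.

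Let $C$ be the closure of $\ol F$ in $\LL$. Since $F_\infty$ contains every tame extension of $F$, the group $P=\Gal(\ol F/F_\infty)$ is a pro-$p$ group. It acts on $C$ by isometries.
\end{defn}

\begin{defn}
Put $\Omega=K((t^\QQ))$, with valuation $v_t$. We identify $W(\Omega)$ with the ring of sums $y=\sum_i y_it^i$, with $y_i\in W$, whose reduction modulo each power of $p$ has well-ordered support; the latter is a strict $p$-ring with residue ring $\Omega$. We write $\varphi$ for the Witt vector Frobenius.

We say that $y$ is \emph{convergent} if there exist $\lambda>1$ and $c\geq0$ with $v(y_i)\geq-\lambda i-c$ for all $i$. In terms of the Teichm\"uller expansion $y=\sum_N p^N[z_N]$, this says that $v_t(z_N)\geq-(N+c)/\lambda$ for all $N$. The convergent elements form a subring stable under $\varphi^{-1}$, in which $W((t^\QQ))$ is dense for the valuation $\inf_i\{v(y_i)+i\}$. The projection to $\LL$ thus extends to a ring homomorphism $y\mapsto y(p)$ on this subring. Writing $z^\sharp=[z](p)$, we have
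\begin{equation}\label{eq:evaluate}
y(p)(\gamma)=\sum_{j\in\ZZ}y_{\gamma+j}p^j,\qquad y(p)=\sum_{N\geq 0}p^Nz_N^\sharp.
\end{equation}
\end{defn}

\begin{prop}\label{P:tilting}
Put $k_\infty=\bigcup_eK((t^{1/e}))$, and let $\ol k$ be its algebraic closure in $\Omega$. There is an isomorphism $P\cong\Gal(\ol k/k_\infty)$ with the following property. If $y\in W(\ol k)$ is convergent and $g\in P$, then $g(y)$ is convergent, $y(p)\in C$, and $g(y(p))=g(y)(p)$.
\end{prop}
\begin{proof}
The isomorphism $\mathcal{O}_\LL/(p)\cong\mathcal{O}_\Omega/(t)$ identifies $\Omega$ with the tilt of $\LL$, with $z\mapsto z^\sharp$ the usual map. It also identifies the completion of $k_\infty$ with the tilt of the completion of $F_\infty$. Tilting is an equivalence between the finite extensions of a perfectoid field and those of its tilt \cite[Theorem~3.7]{scholze}. Hence the tilt of $C$ is the completion of $\ol k$, and the two Galois groups are identified in such a way that $g(z^\sharp)=g(z)^\sharp$. Now apply \eqref{eq:evaluate}.
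\end{proof}

\section{Digit systems}

We next introduce a counterpart of the $\varphi$-composed functions of \cite[\S5]{k-algebraicity}. Here every nonnegative integer is allowed as a digit, but large digits carry small matrices.

\begin{defn}
For $m\in\ZZ[p^{-1}]_{\geq0}$, let $s(m)$ be the sum of the base-$p$ digits of $m$ after the radix point. Let $\cR$ be the set of sums $y=\sum_m y_mu^m$, with $y_m\in W$, such that $s$ is bounded on $\{m:y_m\notin p^NW\}$ for each $N$. The function $s$ is subadditive. Moreover, a given $m$ has only finitely many decompositions $m'+m''$ with $s(m'),s(m'')$ below a given bound, since every step in a chain of carries requires a nonzero digit. Thus $\cR$ is a ring containing $W\llbracket u\rrbracket$. It is $p$-torsion-free and $p$-adically complete with perfect reduction $\ol\cR$. Hence $\cR=W(\ol\cR)$, with Frobenius $\varphi(y)=\sum_m\sigma(y_m)u^{pm}$.

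Let $\cB\subset\cR$ be the subring of those $y$ with $v(y_m)\geq\eta m-c$ for some $\eta>0$ and some $c$. Put $W[u]^\dagger=\cB\cap W\llbracket u\rrbracket$. In each of these two rings, a geometric series shows that every element congruent to $1$ modulo $p$ is a unit. The reduction $\ol\cB\subset\ol\cR$ consists of the series with bounded exponents, and $\cB\subset W(\ol\cB)$.

A set on which both $m$ and $s(m)$ are bounded contains no infinite strictly increasing sequence. So for each positive integer $e$, the substitution $u=t^{-1/e}$ embeds $W(\ol\cB)$ into $W(\Omega)$. Any $y\in\cB$ becomes convergent once $e$ is large enough, and we then denote its value by $y(p^{-1/e})$.
\end{defn}

\begin{defn}
A \emph{digit system} of rank $d$ is a $d\times d$ matrix $A=1+\sum_{a\geq1}A_au^a$ over $W[u]^\dagger$ such that each $A_a$ is strictly upper triangular modulo $p$. We put
\[
X_A=\varphi^{-1}(A)\varphi^{-2}(A)\cdots,\qquad Y_A=\cdots\varphi^2(A)\varphi(A)A,\qquad \Delta_A=Y_AX_A.
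\]
The products are expanded formally, taking the term $1$ from all but finitely many factors.
\end{defn}

\begin{lemma}\label{L:products}
We have $X_A\in\GL_d(\cB)$ and $Y_A\in\GL_d(W\llbracket u\rrbracket)$. The matrices $X_A$ and $Y_A^{-1}$ are the unique solutions of $\varphi(Z)=AZ$ with constant term $1$ over $\cB$ and over $W\llbracket u\rrbracket$, respectively. In particular, $\varphi(\Delta_A)=\Delta_A$.
\end{lemma}
\begin{proof}
The terms of $X_A$ have the form
\[
\sigma^{-k_1}(A_{a_1})\cdots\sigma^{-k_j}(A_{a_j})\,u^m,\qquad m=\sum_i a_ip^{-k_i},\quad 1\leq k_1<\dots<k_j.
\]
Suppose that $v(A_a)\geq\eta a-c$. If such a term has valuation $\nu$, then $j<d(\nu+1)$ by triangularity, and $\eta\sum_ia_i\leq\nu+cj$. Hence $\sum_ia_i=O(\nu+1)$, and this sum bounds both $m$ and $s(m)$. Modulo $p^N$, each exponent therefore arises from finitely many terms, and $X_A$ has entries in $\cB$. Its determinant is $1$ modulo $p$, so it is invertible. The product $Y_A$ converges $u$-adically. The functional equations are clear, and uniqueness holds because the $\varphi$-invariant elements of $\cB$ and of $W\llbracket u\rrbracket$ are constants.
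\end{proof}

\begin{defn}\label{D:normalized}
A positive integer $e$ is \emph{admissible} for $A$ if $X_A$ and $X_A^{-1}$ become convergent for $u=t^{-1/e}$. All large $e$ are admissible.

Let $Z$ be the part of $X_A$ with integer exponents. We say that $A$ is \emph{normalized} if $Z=1$. In this case $Y_A$ is the part of $\Delta_A$ with integer exponents, so $\Delta_A$ determines $A$. In general, $Z$ lies in $\GL_d(W[u]^\dagger)$ and is unitriangular modulo $p$. By Lemma~\ref{L:products}, $A'=\varphi(Z)^{-1}AZ$ is then a normalized digit system with $X_{A'}=Z^{-1}X_A$ and $\Delta_{A'}=\Delta_A$.
\end{defn}

\begin{example}\label{exa:basic}
For $A=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$, the upper right entries of $X_A$ and $\Delta_A$ are $\sum_{k\geq1}u^{1/p^k}$ and $\sum_{k\in\ZZ}u^{p^k}$. Here $\Delta_A$ has infinite order.
\end{example}

\begin{example}\label{exa:dwork}
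Let $p$ be odd, let $\varpi^{p-1}=-p$, and let $\theta(u)=\exp(\varpi(u-u^p))$. By \cite{dwork}, the coefficient of $u^a$ in $\theta$ has valuation at least $a(p-1)/p^2$, and $\theta(1)$ is a primitive $p$-th root of unity. The action of $\ZZ_p[\varpi]$ on itself makes $\theta$ a digit system of rank $p-1$, for which $e=p$ is admissible. For $h=\exp(-p\varpi u)$ we have $\theta^p=\varphi(h)/h$. Hence $X_\theta^p=h=Y_\theta^{-p}$, and $\Delta_\theta^p=1$.
\end{example}

\section{Monodromy of a digit system}\label{sec:monodromy}

The matrices $X_A$ and $Y_A^{-1}$ are the expansions of one solution at $u=\infty$ and at $u=0$. We now show that their ratio $\Delta_A$ runs through the whole monodromy group.

\begin{hypothesis}
In \S\ref{sec:monodromy} and \S\ref{sec:algebraicity}, fix a digit system $A$ and a positive integer $e$. We drop the subscript $A$ and set $u=t^{-1/e}$. Let $k_0$ and $k_1$ be the perfect closures of $K(u)$ and $K((u))$, and let $\ol k_0$ be the algebraic closure of $k_0$ in $\Omega$. The ring $\cK=\ol\cB\otimes_{K[u]}K(u)$ contains $k_0$ and embeds both into $\Omega$ and into $\ol\cR[u^{-1}]$.
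\end{hypothesis}

\begin{lemma}\label{L:disjoint}
The multiplication maps $\cK\otimes_{k_0}k_1\to\ol\cR[u^{-1}]$ and $\cK\otimes_{k_0}k_\infty\to\Omega$ are injective.
\end{lemma}
\begin{proof}
Suppose that $\sum_ib_if_i=0$, with $b_i\in\ol\cB$ and with $f_i\in k_1$ linearly independent over $k_0$. After applying a power of Frobenius, we may assume that $f_i\in K((u))$. Let $b_i^{(\delta)}$ be the part of $b_i$ with exponents in $\delta+\ZZ$. It is a finite sum, so it lies in $k_0$. For each $\delta$ we have $\sum_ib_i^{(\delta)}f_i=0$, so every $b_i$ vanishes.

The same argument applies to the perfect closure $k'$ of $K((u^{-1}))$. This proves the second claim, because $k_\infty$ is the direct sum of the spaces $u^\delta k'$ for $\delta\in\QQ/\ZZ[p^{-1}]$, and different $\delta$ contribute disjoint sets of exponents.
\end{proof}

\begin{defn}\label{D:monodromy}
By Lang's theorem, $\varphi(Z)=AZ$ has a solution in $\GL_d(W(\ol k_0))$. Two invertible solutions over $W(\Omega)$ differ by an element of $\GL_d(\ZZ_p)$. Hence $X\in\GL_d(W(\ol k_0))$, and
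\[
g(X)=X\rho(g)\qquad(g\in\Gal(\ol k_0/k_0))
\]
for a continuous representation $\rho$ with values in $\GL_d(\ZZ_p)$. The image $\Gamma$ of $\rho$ is the \emph{monodromy group} of $A$. Let $\Gamma_N$ be its reduction modulo $p^N$. The Witt components of $X$ modulo $p^N$ generate a Galois extension $L_N\subset\cK$ of $k_0$ with group $\Gamma_N$. By Lemma~\ref{L:disjoint}, $L_N$ is linearly disjoint from $k_\infty$. Consequently $\rho(P)=\Gamma$.
\end{defn}

\begin{prop}\label{P:idempotents}
For each $N$, there are nonzero orthogonal idempotents $\eps_g\in\cR$ with sum $1$, indexed by $g\in\Gal(L_N/k_0)=\Gamma_N$ and depending only on the field $L_N$, such that
\[
\Delta\equiv\sum_{g\in\Gamma_N}\eps_g\,g\pmod{p^N}.
\]
\end{prop}
\begin{proof}
Write $L=L_N$ and compute modulo $p^N$. Choose a $k_0$-embedding $\iota$ of $L$ into an algebraic closure of $k_1$. Both $\iota(X)$ and $Y^{-1}$ solve $\varphi(Z)=AZ$, so $\iota(X)=Y^{-1}c$ for some $c\in\GL_d(\ZZ/p^N)$. In particular, $\iota(L)\subset k_1$.

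By Lemma~\ref{L:disjoint}, the ring $L\otimes_{k_0}\iota(L)\cong\prod_{g\in\Gamma_N}\iota(L)$ embeds into $\ol\cR[u^{-1}]$. Its primitive idempotents $\ol\eps_g$ are nonzero and satisfy
\[
\ol\eps_g\,a=\ol\eps_g\,\iota(ga)\qquad(a\in L).
\]
Since $\ol\eps_g^{\,p}=\ol\eps_g$, the support of $\ol\eps_g$ is stable under multiplication by $p$. It is also bounded below, so $\ol\eps_g\in\ol\cR$. Taking constant terms is a ring homomorphism on $\ol\cR$, so exactly one $\ol\eps_g$ has constant term $1$. There is a unique choice of $\iota$ for which this is $\ol\eps_1$. With this choice, the idempotents depend only on $L$.

Put $\eps_g=[\ol\eps_g]$. Then $\eps_gX=\eps_g\,\iota(g(X))=\eps_gY^{-1}cg$, so $\Delta=\sum_g\eps_g\,cg$. Comparing constant terms gives $c=1$.
\end{proof}

\begin{cor}\label{C:finite order}
A polynomial over $\QQ_p$ in the matrix entries vanishes at $\Delta$ if and only if it vanishes on $\Gamma$. The matrix $\Delta$ has finite order if and only if $\Gamma$ is finite, and in this case $\Delta=\sum_{g\in\Gamma}\eps_g\,g$.
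\end{cor}
\begin{proof}
For $f$ with coefficients in $\ZZ_p$, we have $f(\Delta)\equiv\sum_g\eps_gf(g)\pmod{p^N}$, and no $\eps_g$ is divisible by $p$. This proves the first claim. In particular, $\Delta$ has finite order if and only if $\Gamma$ has finite exponent. The latter is equivalent to finiteness, because the kernel of $\GL_d(\ZZ_p)\to\GL_d(\ZZ/p^2)$ is torsion-free. If $\Gamma$ is finite, the fields $L_N$ stabilize, which gives the last claim.
\end{proof}

\section{Algebraicity of infinite products}\label{sec:algebraicity}

We can now decide when the value of an infinite product is algebraic. In fact we compute the transcendence degree. The result resembles Nishioka's theorem on Mahler functions \cite{nishioka}, although the proof uses no Diophantine approximation.

\begin{theorem}\label{T:trdeg}
Let $H$ be the Zariski closure of $\Gamma$ in $\GL_d$ over $\QQ_p$. If $e$ is admissible, then the entries of $\tau=X(p^{-1/e})$ lie in $C$ and generate an extension of $F$ of transcendence degree $\dim H$. In particular, they are all algebraic over $F$ if and only if $\Delta$ has finite order.
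\end{theorem}
\begin{proof}
By Proposition~\ref{P:tilting}, we have $\tau\in\GL_d(C)$ and $g(\tau)=\tau\rho(g)$ for $g\in P$. Since $\rho(P)=\Gamma$, a polynomial over $F_\infty$ which vanishes at $\tau$ vanishes on $\tau\Gamma$, and hence on $\tau H$. So the transcendence degree is at least $\dim H$.

By Chevalley's theorem, $H$ is the stabilizer of the line spanned by some vector $w$ in an algebraic representation of $\GL_d$ over $\QQ_p$. By Corollary~\ref{C:finite order}, $\Delta w=fw$ for some $f\in\cR[p^{-1}]$. Thus $Xw=f\,Y^{-1}w$, where $Y^{-1}w$ has integer exponents in $u$. The part $(Xw)^{(\delta)}$ with exponents in $\delta+\ZZ$ therefore equals $f^{(\delta)}Y^{-1}w$, and so
\[
Xw\wedge(Xw)^{(\delta)}=0.
\]
Both vectors here are convergent, and the value of $(Xw)^{(\delta)}$ has entries in $F_\infty$. Since $\tau w\neq0$, this value is nonzero for some $\delta$, by \eqref{eq:evaluate}. So the line spanned by $\tau w$ is defined over $F_\infty$. The variety $\tau H$ consists of the matrices which carry the line of $w$ to this line, so it too is defined over $F_\infty$. It contains $\tau$ and has dimension $\dim H$, which gives the upper bound.

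The last assertion follows from Corollary~\ref{C:finite order}.
\end{proof}

\section{Digit systems from finite extensions}

For the converse, we attach a digit system to each finite Galois extension of $F_\infty$.

\begin{defn}
For $G$ a finite $p$-group, let $I$ be the augmentation ideal of $W[G]$. It is nilpotent modulo $p$, so in a suitable basis of $\ZZ_p[G]$, left multiplication by any element of $I$ is strictly upper triangular modulo $p$. We thus regard any $A\in W[u]^\dagger[G]$ with augmentation $1$ and constant term $1$ as a digit system. The matrix entries of an element of a group ring have the same $\ZZ_p$-span as its coefficients.

Galois groups act on group rings through the coefficients. In a formula such as $g(X)=Xg$, the $g$ on the right denotes the image of $g$ in $G$.
\end{defn}

\begin{lemma}\label{L:cover}
Let $\ol B\subset\ol k_0$ be a finite \'etale $K[u]$-algebra which is Galois with group a $p$-group $G$. Then there is a normalized digit system $A\in W[u]^\dagger[G]$ such that $g(X_A)=X_Ag$ for all $g\in\Gal(\ol k_0/k_0)$.
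\end{lemma}
\begin{proof}
The ring $W[u]^\dagger$ is henselian along $(p)$ \cite{etesse}. Hence $\ol B$ lifts to a finite \'etale Galois $W[u]^\dagger$-algebra $B$ with group $G$, carrying a Frobenius lift $\varphi$ which commutes with $G$. The inclusion of $\ol B$ in $\ol k_0$ lifts to a map $B\to W(\ol k_0)$, and a $K$-point of $\ol B$ above $u=0$ lifts to a map $\beta:B\to W$. By uniqueness of lifts, both maps commute with Frobenius and the first is Galois equivariant.

Choose $b\in B$ of trace $1$, and put $Z=\sum_{g\in G}g(b)g^{-1}\in B[G]$. This element has augmentation $1$, so it is a unit, and $g(Z)=Zg$ for $g\in G$. After replacing $Z$ by $\beta(Z)^{-1}Z$, we also have $\beta(Z)=1$. Then $A=\varphi(Z)Z^{-1}$ is $G$-invariant, so it lies in $W[u]^\dagger[G]$. Its augmentation is $1$ and its constant term is $\beta(A)=1$.

The element $c=Z^{-1}X_A$ of $W(\Omega)[G]$ is fixed by $\varphi$, so it lies in $\ZZ_p[G]^\times$. Replacing $A$ by $cAc^{-1}$ replaces $X_A$ by $cZ$, which transforms as required. Normalizing as in Definition~\ref{D:normalized} does not change the transformation rule.
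\end{proof}

\begin{prop}\label{P:system}
Let $E\subset\ol F$ be a finite Galois extension of $F_\infty$ with group $G$. There exist a normalized digit system $A\in W[u]^\dagger[G]$ with monodromy group $G$ and an admissible $e$ such that $\tau=X_A(p^{-1/e})$ lies in $E[G]^\times$ and satisfies $g(\tau)=\tau g$ for $g\in P$. Moreover, for each $x\in E$ we have
\begin{equation}\label{eq:resolvent}
\sum_{g\in G}g(x)g^{-1}=b\,\tau\qquad\mbox{for some }b\in F_\infty[G].
\end{equation}
\end{prop}
\begin{proof}
By Proposition~\ref{P:tilting}, $E$ corresponds to a Galois extension of $k_\infty$ with group $G$. This descends to a Galois extension of $K((t^{1/e}))$ with the same group, for some $e$. Put $u=t^{-1/e}$. Every Galois extension of $K((u^{-1}))$ whose group is a finite $p$-group comes by base change from a finite \'etale Galois $K[u]$-algebra with that group \cite{harbater}, \cite[\S1.4]{katz-local}. Lemma~\ref{L:cover} thus provides a normalized $A$ with $g(X_A)=X_Ag$ for $g\in P$.

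Replacing $(A,e)$ by $(\sigma^{-1}(A),pe)$ replaces $X_A\in W(\ol k)[G]$ by $\varphi^{-1}(X_A)$. This preserves the transformation rule, the normalization, and the valuations of the coefficients of $X_A^{\pm1}$ as series in $u$. After enough such replacements, $e$ is admissible. The monodromy group is $\rho(P)=G$. By Theorem~\ref{T:trdeg}, $\tau\in\ol F[G]^\times$. Since $g(\tau)=\tau g$, its coefficients lie in $E$.

The left side $\xi$ of \eqref{eq:resolvent} also satisfies $g(\xi)=\xi g$. Hence $\xi\tau^{-1}\in E[G]$ is Galois invariant, and lies in $F_\infty[G]$.
\end{proof}

\section{Galois action and coefficients}\label{sec:action}

We next show that the Galois conjugates of $x$ govern the behavior of its coefficient function just to the left of any point.

\begin{hypothesis}\label{H:E}
Throughout \S\ref{sec:action}, keep the notation of Proposition~\ref{P:system}, and drop the subscript $A$. We write all series in terms of $t=u^{-e}$, so that
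\[
X=\sum_{m\geq0}X_mt^{-m},\qquad\Delta=\sum_{g\in G}\eps_g\,g=\sum_{m\geq0}\Delta_mt^{-m}\qquad(X_m,\Delta_m\in W[G]).
\]
The coefficients are taken to be zero at all other real indices. Note that $\Delta_0=1$ and $\Delta_{pm}=\sigma(\Delta_m)$, and that $W[G]$ acts on $E$. Put $Q_n=\varphi^{-1}(A)\cdots\varphi^{-n}(A)$, so that $X=Q_n\varphi^{-n}(X)$.
\end{hypothesis}

\begin{lemma}\label{L:span}
For every $\delta>0$, the $\Delta_m$ with $0<m<\delta$ span $I$ over $W$.
\end{lemma}
\begin{proof}
These elements lie in $I$ because $\sum_g\eps_g=1$. By Nakayama's lemma, we may work modulo $p$. Let $V_\delta\subset K[G]$ be their span. Then $V_\delta\subseteq V_{p\delta}=\sigma(V_\delta)$, and comparing dimensions shows that $V_\delta$ is independent of $\delta$. If a linear form $\lambda$ kills $V_\delta$, then $\sum_g\lambda(g)\ol\eps_g$ is a constant series. Multiplying by $\ol\eps_g\neq0$ shows that $\lambda(g)$ equals this constant for every $g$. So $\lambda$ kills the augmentation ideal.
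\end{proof}

\begin{prop}\label{P:germ}
For $x\in E$ and $\gamma\in\RR$, we have
\[
\lim_{m\to0^+}\big(x(\gamma-m)-(\Delta_mx)(\gamma)\big)=0.
\]
\end{prop}
\begin{proof}
Fix $\beta\in\RR$ and $N\geq1$. We first claim that
\begin{equation}\label{eq:germ}
X_{\beta+m}\equiv X_\beta\Delta_m\pmod{p^N}\qquad\mbox{for all small }m\geq0.
\end{equation}
Work modulo $p^N$. By the proof of Lemma~\ref{L:products}, the indices of the nonzero coefficients of $X$ and of all the $Q_n$ lie in one set $\Sigma\subset[0,M]$ having no infinite strictly increasing sequence. We may thus choose $n$ so that $\Sigma$ does not meet $[\beta-Mp^{-n},\beta)$. Then choose $0<\delta\leq(ep^n)^{-1}$ so that $(ep^n)^{-1}\ZZ$ does not meet $(\beta,\beta+\delta)$.

Let $0\leq m<\delta$. In the product $X=Q_n\varphi^{-n}(X)$, a contribution to $X_{\beta+m}$ involves an index of $Q_n$ in $[\beta-Mp^{-n},\beta+m]$. This index lies in $\Sigma\cap(ep^n)^{-1}\ZZ$, so it equals $\beta$. Hence $X_{\beta+m}=(Q_n)_\beta\,\varphi^{-n}(X)_m$. Taking $m=0$ gives $(Q_n)_\beta=X_\beta$. Also $\varphi^{-n}(X)_m=\Delta_m$, because $\Delta=\varphi^{-n}(Y)\varphi^{-n}(X)$ and $\varphi^{-n}(Y)$ is a power series in $t^{-1/(ep^n)}$ with constant term $1$. This proves \eqref{eq:germ}.

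By \eqref{eq:evaluate}, $\tau(\gamma-m)=\sum_{j\in\ZZ}X_{m-\gamma-j}p^j$, and the sum converges uniformly for $m\in[0,1]$. So \eqref{eq:germ} gives $\tau(\gamma-m)-\tau(\gamma)\Delta_m\to0$ for every $\gamma$. This property is preserved by sums, by multiplication by rational powers of $p$, and by left multiplication by $F[G]$. By \eqref{eq:resolvent}, it holds for $\sum_gg(x)g^{-1}$. Now take the coefficient of $1\in G$.
\end{proof}

When $K=\ol\FF_p$, this lets us recover $\Delta_mx$ from the coefficients of $x$ alone.

\begin{prop}\label{P:Dm}
Suppose that $K=\ol\FF_p$. For $x\in C$ and $m\in\QQ_{\geq0}$, there is an element $D_mx\in C$ with
\[
(D_mx)(\gamma)=\lim_{n\to\infty}x\big(\gamma-mp^{-n!}\big)\qquad(\gamma\in\QQ).
\]
The operators $D_m$ are $F$-linear, satisfy $v(D_mx)\geq v(x)$, and have the following properties.
\begin{enumerate}
\item[(a)] If $x$ is fixed by $\Gal(\ol F/E)$, then $D_mx=\Delta_mx$.
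\item[(b)] The elements $D_mx$ have the same closed $W$-span as the orbit $Px$.
\item[(c)] For $n\geq1$, the sums $\sum_{m_1+\dots+m_n=m}D_{m_1}\cdots D_{m_n}x$ converge. They vanish for all $m>0$ if and only if $g^n(x)=x$ for all $g\in P$.
\end{enumerate}
\end{prop}
\begin{proof}
The automorphisms $\sigma^{-n!}$ tend pointwise to the identity on $W$, so $\Delta_{mp^{-n!}}\to\Delta_m$. By Proposition~\ref{P:germ}, for $x\in E$ the limits exist and $D_mx=\Delta_mx$; in particular, $v(D_mx)\geq v(x)$. As $E$ varies, this defines $D_m$ on $\ol F$. Both the operator and the limit formula extend to $C$ by uniform approximation. Part (a) follows because the fixed field of $\Gal(\ol F/E)$ in $C$ is the closure of $E$ \cite{ax}.

For $x\in E$, Lemma~\ref{L:span} shows that the $D_mx$ span $W[G]x$. For $m>0$, the sum in (c) is the coefficient of $t^{-m}$ in
\[
\Delta^nx-x=\sum_{g\in G}\eps_g\,(g^n(x)-x).
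\]
The $\Delta_m$ with $m\geq0$ span $W[G]$, so the coefficients of this series span the same $W$-module as the elements $g^n(x)-x$. None of the operators involved decreases valuations, so (b) and (c) follow for all $x\in C$ by approximation.
\end{proof}

\section{The main theorems}

We now assemble the preceding results, starting with the description of $\ol F$ by infinite products.

\begin{theorem}\label{T:main}
An element $x=\sum_i[x_i]p^i$ of $\LL$ is algebraic over $F$ if and only if it is an $F_\infty$-linear combination of the entries of $X_A(p^{-1/e})$, for some digit system $A$ with $\Delta_A$ of finite order and some admissible $e$.

If $K=\ol\FF_p$, then $x$ is algebraic over $\QQ_p$ if and only if, in addition, the $x_i$ lie in a finite field.
\end{theorem}
\begin{proof}
Such combinations are algebraic by Theorem~\ref{T:trdeg}. For the converse, apply Proposition~\ref{P:system} to an extension $E$ containing $x$, and take the coefficient of $1$ in \eqref{eq:resolvent}.

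For the last claim, let $\sigma$ act on $\LL$ through the $x_i$. If $x$ is algebraic over $\QQ_p$, it is fixed by some $\sigma^f$ with $f>0$. Conversely, if $\sigma^f$ fixes $x\in\ol F$, then it fixes the minimal polynomial of $x$ over $F$, whose coefficients therefore lie in $W(\FF_{p^f})[p^{-1}]$.
\end{proof}

The finite order condition can be solved explicitly, so that $\ol F$ is generated from unconstrained finite data over $K$.

\begin{theorem}\label{T:free}
Let $\ol A$ be any upper unitriangular $d\times d$ matrix over $K[u]$ with constant term $1$, and let $\ol\Delta=\cdots\varphi(\ol A)\,\ol A\,\varphi^{-1}(\ol A)\cdots$. Let $U$ be the group of upper unitriangular $d\times d$ matrices over $\FF_p$. Using Teichm\"uller lifts, put
\[
\Delta^*=\sum_{g\in U}\Big[\prod_{i<j}\big(1-(\ol\Delta_{ij}-g_{ij})^{p-1}\big)\Big]\,g\in\cR[U],
\]
and let $Y^*$ be the part of $\Delta^*$ with integer exponents. Then $A=\varphi(Y^*)^{-1}Y^*$ is a digit system with $X_A=(Y^*)^{-1}\Delta^*$, and $\Delta_A=\Delta^*$ has finite order. In Theorem~\ref{T:main}, it suffices to use digit systems of this form.
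\end{theorem}
\begin{proof}
Lift $\ol A$ to a digit system and apply Proposition~\ref{P:idempotents} with $N=1$. With $G=\Gamma_1\subseteq U$, we get $\ol\Delta=\sum_{g\in G}\ol\eps_g\,g$. The product in brackets is therefore $\ol\eps_g$ for $g\in G$ and zero otherwise, so $\Delta^*=\sum_{g\in G}\eps_g\,g$.

The entries of $\varphi^{-1}(\ol A)\varphi^{-2}(\ol A)\cdots$ generate a $K[u]$-algebra $\ol B$. It is a connected component of the finite \'etale $U$-torsor of unitriangular solutions of $\varphi(Z)=\ol AZ$. Thus $\ol B$ is Galois with group $G$, and it generates $L_1$ over $k_0$. Lemma~\ref{L:cover} gives a normalized digit system $A\in W[u]^\dagger[G]$ all of whose fields $L_N$ equal this field $L_1$. The idempotents depend only on the field, so $\Delta_A=\Delta^*$ by Corollary~\ref{C:finite order}. Since $A$ is normalized, $Y_A=Y^*$, and the formulas for $A$ and $X_A$ follow.

Finally, let $A$ be a digit system from Proposition~\ref{P:system}, and let $\ol A$ be its reduction. Since $G$ acts faithfully on $\FF_p[G]$, we have $\Gamma_1=G$ and $\Delta^*=\Delta_A$. So the construction returns $A$.
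\end{proof}

We next give a criterion which refers only to the coefficients of the given series.

\begin{defn}
Suppose that $K=\ol\FF_p$. For $e$ a positive integer and $m\in\QQ_{\geq0}$, define operators $T_{e,m}$ on $C$ by the finite recursion
\[
T_{e,m}=D_m-\sum_{j\in e^{-1}\ZZ,\ 0<j\leq m}D_j\,T_{e,m-j}.
\]
A statement holds for \emph{sufficiently divisible} $e$ if it holds for all multiples of some positive integer.
\end{defn}

\begin{theorem}\label{T:criterion}
Suppose that $K=\ol\FF_p$. An element $x=\sum_i[x_i]p^i$ of $\LL$ is algebraic over $F$ if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] We have $x\in C$. By \cite[Theorem~13.4]{k-algebraicity}, this means that every truncation of $\sum_ix_it^i$ is $p$-quasi-automatic.
\item[(b)] The elements $D_mx$ span a finite-dimensional $F$-vector space.
\item[(c)] For some $n\geq1$, we have $\sum_{m_1+\dots+m_n=m}D_{m_1}\cdots D_{m_n}x=0$ for all $m>0$.
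\item[(d)] For sufficiently divisible $e$, we have
\[
x(\gamma)=\sum_{\beta\in e^{-1}\ZZ,\ \beta\geq\gamma}(T_{e,\beta-\gamma}\,x)(\beta)\qquad(\gamma\in\QQ).
\]
\end{enumerate}
It is algebraic over $\QQ_p$ if and only if, in addition, the $x_i$ lie in a finite field.
\end{theorem}
\begin{proof}
We may assume (a). We first check that (b) and (c) together hold if and only if $Px$ is finite. By Proposition~\ref{P:Dm}, they say that $Px$ spans a finite-dimensional space $V$ on which $P$ acts with finite exponent. This is clear if $Px$ is finite. Conversely, $P$ preserves a lattice in $V$, and an open subgroup acts trivially on this lattice modulo $p^2$. The image of that subgroup is torsion-free, hence trivial.

We may therefore assume that $x$ is fixed by $\Gal(\ol F/E)$ for some finite Galois extension $E$ of $F_\infty$. Use the notation of Hypothesis~\ref{H:E}, writing $e_0$ for the integer $e$ there. Let $e=e_0p^kr$ with $r$ prime to $p$. The operators $T_{e,m}$ act on $x$ through the coefficients of $(\Delta^{[e]})^{-1}\Delta$, where $\Delta^{[e]}$ is the part of $\Delta$ with exponents in $e^{-1}\ZZ$. Since $\Delta=\varphi^{-k}(Y)\varphi^{-k}(X)$ and $A$ is normalized, we have
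\[
\Delta^{[e]}=\varphi^{-k}(Y),\qquad(\Delta^{[e]})^{-1}\Delta=\varphi^{-k}(X).
\]
The series $\varphi^{-k}(X)$ and its inverse are convergent, and hence so are $Q_k^{\pm1}$. Let $\tau_k=\sum_g\tau_{k,g}\,g$ be the value of $\varphi^{-k}(X)$. Then
\[
R_e(\tau_k)=1,\qquad\tau=Q_k(p)\,\tau_k,\qquad Q_k(p)\in F(p^{1/e})[G]^\times.
\]
In particular, $\tau_k\in E[G]$.

For $w\in F(p^{1/e})$ and $y=\sum_my_mt^{-m}$ convergent, \eqref{eq:evaluate} gives $(w\cdot y(p))(\gamma)=\sum_my_m\,w(\gamma+m)$. Hence the sums in (d) converge, and the identity in (d) is equivalent to
\begin{equation}\label{eq:taylor}
x=\sum_{g\in G}R_e(g(x))\,\tau_{k,g}.
\end{equation}
The right side lies in $E$, so (d) implies that $x$ is algebraic.

Conversely, suppose that $x\in E$. Write $\xi=\sum_gg(x)g^{-1}=b\tau$ as in \eqref{eq:resolvent}. For sufficiently divisible $e$, we have $b\in F(p^{1/e})[G]$. Applying $R_e$ to $\xi=bQ_k(p)\tau_k$ gives $R_e(\xi)=bQ_k(p)$. Thus $\xi=R_e(\xi)\tau_k$, and taking the coefficient of $1$ yields \eqref{eq:taylor}. The final assertion is contained in Theorem~\ref{T:main}.
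\end{proof}

\begin{remark}
Conditions (c) and (d) exclude different kinds of transcendental series. For $x=\sum_{k\geq1}p^{-1/p^k}$ and $m>0$, the element $D_mx$ is $1$ if $m\in p^\ZZ$ and $0$ otherwise, and only (c) fails. For $x=\sum_{k\geq1}p^{k+1/p^k}$, we have $D_mx=0$ for all $m>0$, and only (d) fails.
\end{remark}

\section{Corollaries}\label{sec:corollaries}

We record two explicit consequences. The transcendence of the series with $a=1$ in the first one is the main result of \cite{wy-transcendence}.

\begin{cor}
The series $\sum_{k\geq1}p^{-a/p^k}$, for $a$ running over the positive integers prime to $p$, are algebraically independent over $F$.
\end{cor}
\begin{proof}
Given distinct $a_1,\dots,a_n$ prime to $p$, let $A$ be the identity matrix of size $n+1$ with its first row replaced by $(1,u^{a_1},\dots,u^{a_n})$. Then $e=1$ is admissible, and the corresponding series appear in the first row of $X_A(p^{-1})$. The group $H$ is a closed subgroup of $\mathbb{G}_a^n$, hence a linear subspace. The entries $\sum_{k\in\ZZ}u^{a_ip^k}$ of $\Delta_A$ are linearly independent, so $H=\mathbb{G}_a^n$ by Corollary~\ref{C:finite order}. Now apply Theorem~\ref{T:trdeg}.
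\end{proof}

Initial segments of the expansions of $p$-power roots of unity are computed in \cite{lampert, wy-truncated, efimov}. Example~\ref{exa:dwork} gives a complete expansion for order $p^2$.

\begin{cor}
Let $p$ be odd and choose $\alpha\in K$ with $\alpha^{p-1}=-1$. Put $\varpi=[\alpha]p^{1/(p-1)}$ and $\varpi_1=-[\alpha]p^{1/(p^2-p)}$, and let $\AH(T)=\exp(\sum_{i\geq0}T^{p^i}/p^i)$. Then
\[
\AH(\varpi_1)\,\exp\Big(-\sum_{i\geq2}\frac{\varpi^{p^i}}{p^{i+1}}\Big)\prod_{k\geq2}\theta\big(-p^{-1/p^k}\big),
\]
with the product expanded formally, is a primitive $p^2$-th root of unity.
\end{cor}
\begin{proof}
We have $\varpi_1^p=\varpi$ and $\varpi_1=-\varpi p^{-1/p}$, and all the exponentials converge. Since $\theta(-u)=\theta(u)^{-1}$, the infinite product is $X_\theta(p^{-1/p})^{-1}$. By Example~\ref{exa:dwork}, its $p$-th power is $\exp(-p\varpi_1)$. Also $\AH(\varpi_1)^p=\exp(p\varpi_1)\AH(\varpi)$. So the $p$-th power of the whole expression is $\AH(\varpi)\exp(-\sum_{i\geq2}\varpi^{p^i}/p^i)=\theta(1)$.
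\end{proof}

\section{Accumulation points}\label{sec:accumulation}

Lampert \cite{lampert} showed that the accumulation points of the support of an algebraic series are rational, and asked which order types can occur. We now express the accumulation points in terms of the Galois action. The field $K$ is again arbitrary.

\begin{defn}
The \emph{derived set} of a subset of $\RR$ is its set of accumulation points. For $x\in\LL$ and $j\geq1$, let $\nu_j(x)$ be the least element of the $j$-th derived set of $\supp(x)$, or $\infty$ if that set is empty. Equivalently, $\supp(x)\cap(-\infty,N)$ has order type at least $\omega^j$ if and only if $\nu_j(x)\leq N$.
\end{defn}

For $j=1$, the following says that the distance from $x$ to $F_\infty$ equals the diameter of its orbit. This is the sharp form of the Ax-Sen-Tate theorem, known for perfectoid fields.

\begin{theorem}\label{T:accumulation}
For $x\in C$ and $j\geq1$, we have
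\[
\nu_j(x)=\min_{g_1,\dots,g_j\in P}v\big((g_1-1)\cdots(g_j-1)x\big).
\]
\end{theorem}
\begin{proof}
Changing $x$ by an element of valuation at least $N$ does not change the minimum of either side with $N$. We may thus assume that $x\in E$, with notation as in Hypothesis~\ref{H:E}. For $z\in E$, put
\[
S(z)=\{\gamma:z(\gamma)\notin pW\}=\supp(z)+\ZZ_{\geq0}.
\]
For $M\subset E$ a finitely generated $W$-module, put $S(M)=\bigcup_{z\in M}S(z)$. This union may be taken over any finite generating set.

Since $S(z)$ is well-ordered, $\gamma$ is an accumulation point of it if and only if $z(\gamma-m)\notin pW$ for arbitrarily small $m>0$. By Proposition~\ref{P:germ}, this is equivalent to the same condition on $(\Delta_mz)(\gamma)$. By Lemma~\ref{L:span}, it is then equivalent to $\gamma\in S(Iz)$. So the derived set of $S(M)$ is $S(IM)$, and the $j$-th derived set of $S(x)$ is $S(I^jx)$.

The $j$-th derived set of $S(x)$ is obtained from that of $\supp(x)$ by adding $\ZZ_{\geq0}$, so the two have the same least element. Hence $\nu_j(x)$ is the least valuation of an element of $I^jx$. Finally, $I^j$ is spanned by the products $(g_1-1)\cdots(g_j-1)$.
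\end{proof}

The growth of $\nu_j(x)$ is now a question about group rings.

\begin{defn}
Let $G$ be a nontrivial finite $p$-group with lower central series $G=G_1\supseteq G_2\supseteq\cdots$. Put
\[
\ell(G)=\max\{ip^k:G_i\mbox{ contains an element of order greater than }p^k\}.
\]
For $g\neq1$, let $w(g)$ be the largest $n$ such that $g-1$ lies in the $n$-th power of the augmentation ideal of $\FF_p[G]$, and put $w(1)=\infty$. Then $w([g,h])\geq w(g)+w(h)$ and $w(g^p)\geq pw(g)$. By the theorem of Jennings and Lazard \cite[Chapters~11--12]{ddms}, the subgroup $\{g:w(g)\geq n\}$ equals $\prod_{ip^k\geq n}G_i^{p^k}$. Thus $\ell(G)$ is the largest finite value of $w$, that is, the length of the Jennings series.
\end{defn}

\begin{lemma}\label{L:jennings}
Put $\ell=\ell(G)$. There is a constant $c$ such that $I^n\subseteq p^aW[G]$ whenever $a\geq0$ and $a(p-1)\ell\leq n-c$.
\end{lemma}
\begin{proof}
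It suffices to work in $\ZZ_p[G]$. Let $\Fil^n$ be the span of the products $p^b(g_1-1)\cdots(g_r-1)$ with $b(p-1)\ell+\sum_iw(g_i)\geq n$. This filtration is multiplicative, and $\Fil^n$ contains the $n$-th power of the augmentation ideal. It tends to zero $p$-adically, because that ideal is nilpotent modulo $p$.

The associated graded ring is generated over $\FF_p$ by the class $\pi$ of $p$, in degree $(p-1)\ell$, and the classes $z_g$ of $g-1$ for $g\neq1$, in degree $w(g)$. Put $z_1=0$. Consider the identities
\[
gh-hg=hg([g,h]-1),\qquad(g-1)^p=(g^p-1)-\sum_{i=1}^{p-1}\binom pi(g-1)^i.
\]
The first shows that $z_gz_h-z_hz_g$ is $z_{[g,h]}$ or $0$. Since $w(g)\leq\ell$, the second shows that $z_g^p$ is a linear combination of $z_{g^p}$ and $\pi z_g$.

By induction on the number of factors $z_g$, the graded ring is spanned over $\FF_p[\pi]$ by the ordered monomials in the $z_g$ with all exponents less than $p$. Let $c$ bound the degrees of these monomials. For $a(p-1)\ell\leq n-c$, we obtain $\Fil^n\subseteq p^a\ZZ_p[G]+\Fil^{n+1}$. Iterating gives $\Fil^n\subseteq p^a\ZZ_p[G]$.
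\end{proof}

\begin{theorem}\label{T:growth}
For $x\in\ol F\setminus F_\infty$, let $G$ be the Galois group of the normal closure of $F_\infty(x)$ over $F_\infty$, and put $\ell=\ell(G)$. Then
\[
\nu_j(x)=\frac{j}{(p-1)\ell}+O(1)\qquad(j\to\infty).
\]
Consequently, the order type of $\supp(x)\cap(-\infty,N)$ lies between $\omega^{d_N}$ and $\omega^{d_N+1}$ for some integer $d_N=(p-1)\ell N+O(1)$, as $N\to\infty$.
\end{theorem}
\begin{proof}
By Theorem~\ref{T:accumulation}, $\nu_j(x)$ is the least valuation of an element of $I^jx$. The lower bound thus follows from Lemma~\ref{L:jennings}.

For the upper bound, write $\ell=ip^k$ and choose $g\in G_i$ of order greater than $p^k$. Then $g-1\in I^i$. The group $G$ acts faithfully on the lattice $M=W[G]x$, so $g$ has an eigenvalue $\zeta$ of order greater than $p^k$. This satisfies $v(\zeta-1)\leq1/(p^k(p-1))$.

Put $n=\lceil j/i\rceil$, and let $a$ be the least integer greater than $n/(p^k(p-1))$. Because of the eigenvalue $(\zeta-1)^n$, the submodule $(g-1)^nM$ of $I^jx$ is not contained in $p^aM$. All norms on $M[p^{-1}]$ are equivalent, so the elements of $M\setminus p^aM$ have valuation at most $a+O(1)$. Since $a=j/((p-1)\ell)+O(1)$, this proves the upper bound. The last claim follows from the definition of $\nu_j$.
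\end{proof}

\begin{remark}
The support of an element of $F_\infty$ has order type at most $\omega$, while by Theorem~\ref{T:growth} that of any other element of $\ol F$ has order type $\omega^\omega$. We thus recover the theorem of Wang and Yuan \cite{wy-order}, for every $K$. We also see that a series with $\nu_1(x)<\infty$ is transcendental over $F$ unless $j/\nu_j(x)$ converges to a positive integer multiple of $p-1$.
\end{remark}

\end{document}
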